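\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\newtheorem{keycor}{Corollary}
\newtheorem*{thmMain}{Theorem \ref{thm:main}}
\newtheorem*{thmMeta}{Theorem \ref{thm:metabelian}}
\newtheorem*{thmPres}{Theorem \ref{thm:presentation}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}{Question}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\gp}[2]{\langle\, #1 \mid #2 \,\rangle}

\title{Detecting laws by rescaling their variables}
\author{Claude}
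\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardam proved that a group $G$ lies in a given locally nilpotent variety as soon as two power subgroups $G^m$ and $G^n$, with $m$ and $n$ coprime, lie in it.
We give a short proof that uses only the basic commutator identities.
In place of residual finiteness and Sylow theory, one substitution pushes a failing law down the lower central series of the free group.
We also give short proofs of his two companion theorems: the failure of the same statement for metabelian groups, and a six-relator presentation of $\Z \times \Z$.
\end{abstract}

\maketitle

\section{Introduction}

Which laws of a group $G$ can be read off from its power subgroups $G^m = \gen{g^m : g \in G}$?
Here a \emph{law} of $G$ is a word $w(x_1, \dots, x_k)$ that evaluates to $1$ on every $k$-tuple of elements of $G$.
Throughout, $m$ and $n$ are positive integers.

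\begin{defn}[Gardam \cite{gardam}]
Call a word $w$ \emph{detectable in power subgroups} if, whenever $m$ and $n$ are coprime and $w$ is a law of both $G^m$ and $G^n$, it is a law of $G$.
\end{defn}

The first interesting example is the commutator $[x,y]$.
Its detectability was shown for finite groups by Venkataraman \cite{venkataraman}, and a proof for all groups appears in \cite{mse}; Ara\'ujo and Kinyon \cite{ak} treat several classes of semigroups.
Gardam \cite{gardam} went on to settle every nilpotency class.

\begin{keycor}[Gardam]
\label{cor:class}
If $m$ and $n$ are coprime and $G^m$ and $G^n$ are nilpotent of class at most $c$, then so is $G$.
\end{keycor}

This is a special case of his main theorem, which is phrased in terms of products of varieties (recalled in Section~\ref{section:basic}).
We write $\cB_m$ for the variety with defining law $x^m$.

\begin{keythm}[Gardam]
\label{thm:main}
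The equality $\cV \cB_m \cap \cV \cB_n = \cV$ holds for every locally nilpotent variety $\cV$ and all coprime $m$ and $n$.
\end{keythm}

Since $4$-Engel groups are locally nilpotent, by a theorem of Havas and Vaughan-Lee \cite{hvl}, there is a second consequence.

\begin{keycor}[Gardam]
\label{cor:engel}
For $k \leq 4$, the Engel word $[x, y, \dots, y]$ with $k$ entries $y$ is detectable in power subgroups.
\end{keycor}

The purpose of this article is to give a simpler proof of Theorem~\ref{thm:main}.
The only earlier proof we know is the original one, which has two stages.
The first shows that a finitely generated group in $\cV \cB_m \cap \cV \cB_n$ is nilpotent.
It quotes the Hirsch--Plotkin Theorem or, alternatively, combines Fitting's Theorem with the finiteness of finitely generated solvable torsion groups and the finite generation of finite index subgroups.
The second stage reduces to a finite $p$-group, by way of the residual finiteness of finitely generated nilpotent groups and the Sylow decomposition of finite nilpotent groups.

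We keep the two stages but quote none of these results.
The first stage becomes a direct commutator count, a pared-down form of the classical proofs of the theorems of Hirsch--Plotkin and Fitting.
The new point is the second stage.
If a word $w$ lies in the $i$-th term of the lower central series, and $p m^i + q n^i = 1$, then
\[
    w(x_1, \dots, x_k) \; w(x_1^m, \dots, x_k^m)^{-p} \; w(x_1^n, \dots, x_k^n)^{-q}
\]
lies in the next term.
When $w$ is a law of $G^m$ and $G^n$, the two words take the same values on $G$.
So $w$ can be pushed down the series until it vanishes on the nilpotent group $G$.

The other two principal results of \cite{gardam} also admit short proofs.
The first says that the metabelian law is not detectable.
It was obtained there for $(m,n) = (2,3)$, from an action on $\Z/9 \times \Z/9$ checked by matrix calculations.
Triangular matrices give an example for every pair.

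\begin{keythm}
\label{thm:metabelian}
For all coprime $m, n > 1$, some finite group $W$ of derived length $3$ has both $W^m$ and $W^n$ metabelian.
\end{keythm}

The second says that six commutators suffice to detect commutativity.

\begin{keythm}[Gardam]
\label{thm:presentation}
For all coprime $m$ and $n$, the group
\[
    \gp{a, b}{[a^m, b^m], [a^m, (ab)^m], [b^m, (ab)^m], [a^n, b^n], [a^n, (ab)^n], [b^n, (ab)^n]}
\]
is free abelian of rank $2$.
\end{keythm}

The original proof passes through a chain of six computational lemmas.
We replace them with one identity and a symmetry of order $3$.

Section~\ref{section:basic} fixes notation and records the commutator facts that we need.
Theorems~\ref{thm:main}, \ref{thm:metabelian} and~\ref{thm:presentation} are proved, independently of one another, in Sections~\ref{section:nilpotent}, \ref{section:solvable} and~\ref{section:complexity}.
Section~\ref{section:problems} recalls two questions that these arguments leave unanswered.

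\section{Basic notions}
\label{section:basic}

\textbf{Notation.}
Our conventions are $g^h = h^{-1} g h$ and $[g,h] = g^{-1} g^h$.
Longer commutators are left-normed, so $[g_1, \dots, g_i] = [[g_1, \dots, g_{i-1}], g_i]$, and we call $i$ the \emph{weight}.
The lower central series is $\gamma_1(G) = G$, $\gamma_{i+1}(G) = [\gamma_i(G), G]$.

\subsection{Varieties}

A \emph{variety} is a class of groups defined by a set of laws.
It is \emph{locally nilpotent} if every finitely generated group in it is nilpotent.
The product $\cV \cB_m$ consists of the groups $G$ having a normal subgroup in $\cV$ with quotient in $\cB_m$.
The smallest normal subgroup with quotient in $\cB_m$ is $G^m$, and $\cV$ is closed under taking subgroups.
Hence $G \in \cV \cB_m$ means precisely that $G^m \in \cV$.

\subsection{Commutators}

The following textbook lemma is our only tool.

\begin{lem}
\label{lem:commutators}
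Let $G$ be generated by a set $S$, and let $i \geq 1$.
\begin{enumerate}
\item[(a)] The commutators of weight $i$ with entries in $S$ generate $\gamma_i(G)$ as a normal subgroup, and hence generate $\gamma_i(G) / \gamma_{i+1}(G)$.
\item[(b)] Modulo $\gamma_{i+1}(G)$, the commutator $[g_1, \dots, g_i]$ is multiplicative in each entry.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is an induction: killing these commutators in weight $i+1$ makes those of weight $i$ central, and so kills $\gamma_{i+1}(G)$.
For (b), the identities $[gh,k] = [g,k]^h [h,k]$ and $[g,hk] = [g,k][g,h]^k$ show that commutation induces maps $\gamma_j(G)/\gamma_{j+1}(G) \times G \to \gamma_{j+1}(G)/\gamma_{j+2}(G)$ that are multiplicative in each argument.
Now compose these maps.
\end{proof}

\section{Power subgroups detect locally nilpotent varieties}
\label{section:nilpotent}

We begin with nilpotency.
The next proposition is a form of the Hirsch--Plotkin Theorem, and we include a proof so that nothing is left to a citation.
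Its first paragraph shortens the argument in \cite[Theorem 2.8(ii)]{hall} by avoiding the maximal condition, and its second is the usual proof of Fitting's Theorem \cite[Theorem 2.5]{hall}.

\begin{prop}
\label{prop:nilpotent}
Let $G = \gen{X, Y}$, where $X$ and $Y$ are finite subsets of locally nilpotent normal subgroups $M$ and $N$ of $G$ respectively.
Then $G$ is nilpotent.
\end{prop}

\begin{proof}
We may take $X$ and $Y$ to be closed under inversion.
Consider the set
\[
    S = \{\, [x, y_1, \dots, y_r] : x \in X,\ y_1, \dots, y_r \in Y,\ r \geq 0 \,\} \subseteq M.
\]
The finitely many elements $y$ and $[x,y]$, with $x \in X$ and $y \in Y$, lie in $N$ and so generate a nilpotent group.
Thus $[x, y_1, \dots, y_r] = 1$ for all large $r$.
It follows that $S$ is finite, so $P = \gen{S}$ is nilpotent.
Also $P$ is normal in $G$, because it contains $X$ and $s^y = s[s,y] \in P$ for $s \in S$ and $y \in Y$.
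In the same way, $Y$ lies in a nilpotent normal subgroup $Q$.

Let $c \geq 1$ bound the classes of $P$ and $Q$.
Each $\gamma_j(P)$ is normal in $G$, so a commutator with at least $j$ entries in $P$ lies in $\gamma_j(P)$; likewise for $Q$.
A commutator of weight $2c+1$ with entries in $X \cup Y$ has at least $c+1$ entries in one of $P$ and $Q$, and is therefore trivial.
By Lemma~\ref{lem:commutators}(a), $\gamma_{2c+1}(G) = 1$.
\end{proof}

Now let $F$ be free on $x_1, \dots, x_k$, and for $w \in F$ put $w_r = w(x_1^r, \dots, x_k^r)$.
The map $w \mapsto w_r$ is an endomorphism of $F$.
By Lemma~\ref{lem:commutators}, it raises each generator of the abelian group $\gamma_i(F)/\gamma_{i+1}(F)$ to the power $r^i$.
That is,
\begin{equation}
\label{eqn:scaling}
\tag{$*$}
    w_r \equiv w^{r^i} \pmod{\gamma_{i+1}(F)} \qquad \text{for all } w \in \gamma_i(F).
\end{equation}
This scaling rule is well known; see for instance its use on relatively free nilpotent groups in \cite[proof of Theorem 2]{tsurkov}.
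We apply it to two coprime values of $r$ at once.

\begin{prop}
\label{prop:laws}
Let $G$ be nilpotent and let $m$ and $n$ be coprime.
If $w_m$ and $w_n$ are laws of $G$, then so is $w$.
\end{prop}

\begin{proof}
Suppose that some word in $F$ is a counterexample.
For large $i$ every word in $\gamma_i(F)$ is a law of $G$, so there is a largest $i$ for which $\gamma_i(F)$ contains a counterexample $w$.
Choose integers $p$ and $q$ with $p m^i + q n^i = 1$, and set
\[
    w' = w \, (w_m)^{-p} \, (w_n)^{-q}.
\]
Since $w_m$ and $w_n$ are laws of $G$, the words $w'$ and $w$ agree on every $k$-tuple of elements of $G$, so $w'$ is a counterexample too.
But $w' \in \gamma_{i+1}(F)$ by \eqref{eqn:scaling}, contradicting the choice of~$i$.
\end{proof}

\begin{thmMain}
The equality $\cV \cB_m \cap \cV \cB_n = \cV$ holds for every locally nilpotent variety $\cV$ and all coprime $m$ and $n$.
\end{thmMain}

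\begin{proof}
If $G \in \cV$, then $G^m, G^n \in \cV$.
Conversely, suppose that $G^m, G^n \in \cV$.
Take a law $w(x_1, \dots, x_k)$ of $\cV$ and elements $g_1, \dots, g_k \in G$, and let $H = \gen{g_1, \dots, g_k}$.
The normal subgroups $H^m$ and $H^n$ of $H$ lie in $\cV$.
Hence they are locally nilpotent, and $w_m$ and $w_n$ are laws of $H$.
By coprimality, $H$ is generated by the elements $g_j^m \in H^m$ and $g_j^n \in H^n$, so it is nilpotent by Proposition~\ref{prop:nilpotent}.
Proposition~\ref{prop:laws} now gives $w(g_1, \dots, g_k) = 1$.
\end{proof}

Corollaries~\ref{cor:class} and~\ref{cor:engel} are the cases in which $\cV$ is defined by $[x_1, \dots, x_{c+1}]$ and by the Engel word.

\section{Power subgroups do not detect derived length}
\label{section:solvable}

Our example is a group of affine maps of a three-dimensional vector space.

\begin{thmMeta}
For all coprime $m, n > 1$, some finite group $W$ of derived length $3$ has both $W^m$ and $W^n$ metabelian.
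\end{thmMeta}

\begin{proof}
By symmetry we may assume that $n$ is odd.
Choose primes $p \mid n$ and $q \mid m$, and a finite field $K$ of characteristic $p$ containing an element $\zeta$ of multiplicative order $q$.
Let $U$ be the group of upper unitriangular $3 \times 3$ matrices over $K$, let $C = \gen{\zeta}$ act on $V = K^3$ by scalars, and put
\[
    W = V \rtimes (U \times C).
\]

As $C$ has exponent $q$, we have $W^m \leq V \rtimes U$.
The latter is the group of upper unitriangular $4 \times 4$ matrices, which is nilpotent of class $3$ and hence metabelian.
Each element of $U$ has the form $I + A$ with $A^3 = 0$, and $p \geq 3$, so $(I+A)^p = I + A^p = I$.
Therefore $W^n \leq V \rtimes C$, which is also metabelian.

Finally, $W'$ contains $[V, C] = (\zeta - 1)V = V$, as well as the subgroup $U'$, which acts non-trivially on $V$.
So $W'$ is not abelian.
Since $W' \leq V \rtimes U$, the derived length of $W$ is exactly $3$.
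\end{proof}

\begin{rmk}
For $(m,n) = (2,3)$ we can take $K = \mathbb{F}_3$ and $\zeta = -1$, giving $|W| = 1458$.
According to the computer search reported in \cite[Section 4]{gardam}, no smaller example exists.
\end{rmk}

\section{Complexity of commutativity}
\label{section:complexity}

As in \cite[Section 5]{gardam}, we split each of $a$, $b$ and $ab$ into two commuting factors, show that $[a,b]$ is central, and finish by coprimality.
The saving is in the middle step, and comes from treating $a$, $b$ and $(ab)^{-1}$ symmetrically.

\begin{thmPres}
For all coprime $m$ and $n$, the group
\[
    G = \gp{a, b}{[a^m, b^m], [a^m, (ab)^m], [b^m, (ab)^m], [a^n, b^n], [a^n, (ab)^n], [b^n, (ab)^n]}
\]
is free abelian of rank $2$.
\end{thmPres}

\begin{proof}
The relators are commutators, so it suffices to show that $[a,b] = 1$.
Put $c = (ab)^{-1}$ and choose integers $p$ and $q$ with $pm + qn = 1$.
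For $g \in \{a,b,c\}$ write $g_1 = g^{pm}$ and $g_2 = g^{qn}$.
Then
\[
    abc = 1, \qquad g = g_1 g_2 = g_2 g_1, \qquad \gen{a_1, b_1, c_1} \text{ and } \gen{a_2, b_2, c_2} \text{ are abelian}.
\]
These conditions are preserved by permuting $a, b, c$ cyclically, and by exchanging the two subscripts.

Let $u = a_1 b_1 c_1$ and $v = a_2 b_2 c_2$.
Conjugating the relation $a_1 a_2 \, b_1 b_2 \, c_2 c_1 = 1$ gives
\[
    1 = (c_1 a_1) \, a_2 b_1 \, (b_2 c_2) = u b_1^{-1} \, a_2 b_1 \, a_2^{-1} v,
    \qquad \text{so} \qquad
    [b_1, a_2^{-1}] = u^{-1} v^{-1}.
\]
Each of $a_1$ and $b_2$ commutes with both $b_1$ and $a_2$, and hence with $u^{-1} v^{-1}$.
But $u$ and $v$ are unchanged by cyclic permutation of $a, b, c$, so $b_1$, $c_2$, $c_1$ and $a_2$ commute with $u^{-1} v^{-1}$ as well.
Thus $[b_1, a_2^{-1}]$ is central in $G$.
Exchanging the subscripts, so is $[b_2, a_1^{-1}]$.

Modulo the centre, each of $a_1, a_2$ now commutes with each of $b_1, b_2$, which means that $[a,b]$ is central.
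Consequently $[a,b]^{m^2} = [a^m, b^m] = 1$ and $[a,b]^{n^2} = [a^n, b^n] = 1$, and so $[a,b] = 1$.
\end{proof}

\section{Open problems}
\label{section:problems}

Both of the following questions come from \cite[Section 6]{gardam}, and we do not answer them here.

\begin{qn}
Is the $k$-Engel word detectable in power subgroups when $k \geq 5$?
\end{qn}

Proposition~\ref{prop:laws} holds for every word, so it is only the first stage of the proof that is missing.
Applying the proposition to the quotients $G / \gamma_i(G)$ shows that a counterexample $G$ cannot be residually nilpotent.

\begin{qn}
For coprime $m$ and $n$, do the four relators $[a^r, b^r]$ and $[(ab)^r, (ba)^r]$, with $r \in \{m,n\}$, always force $a$ and $b$ to commute?
\end{qn}

Gardam shows that they do for $(m,n) = (2,3)$.
The cyclic symmetry used in Section~\ref{section:complexity} is not visible in this presentation.

\end{document}
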